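\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}

\numberwithin{equation}{section}

\title[A short proof of the stability of skyrmions for (LLG)]{A short proof of the asymptotic stability of the Bloch skyrmion for the Landau-Lifshitz-Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berthoumieu and C\^ote on the asymptotic stability of the Bloch skyrmion under the planar Landau-Lifshitz-Gilbert flow. It combines a gradient inequality for the energy with the $L^2$ estimate for the difference of two solutions. No moving frame, modulation equation or approximation of the data is needed. The resulting statement is also stronger: any $H^2$ datum which is close to the skyrmion in $H^1$ alone generates a global solution, which converges exponentially fast in $H^2$ to a translate of the skyrmion.
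\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The micromagnetic energy and the Bloch skyrmion}

Chiral skyrmions are localized, topologically non-trivial equilibria of thin ferromagnetic films. In the simplest model, the magnetization is a map $m:\R^2\to\Sph\subset\R^3$, and its energy is the sum of an exchange, a Dzyaloshinskii-Moriya and a Zeeman term:
\[
E(m)=\int_{\R^2}\Big(\frac{|\nabla m|^2}{2}+(m-e_3)\cdot\nabla\times m+\frac h2|m-e_3|^2\Big)dx .
\]
Here $h>0$ and $\nabla\times m=e_1\times\partial_1m+e_2\times\partial_2m$. We work in the sets
\[
H^s_*=\big\{m:\R^2\to\Sph \ \big|\ m-e_3\in H^s(\R^2,\R^3)\big\}.
\]
The energy is a quadratic form in $m-e_3$, with $L^2$ gradient
\[
\delta E(m)=-\Delta m+2\nabla\times m+h(m-e_3).
\]

Minimizers of degree $-1$ were constructed by Melcher~\cite{Mel}. The \emph{Bloch skyrmion} is the axisymmetric map given in polar coordinates by
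\[
m_*(r,\psi)=\big(-\sin\theta(r)\sin\psi,\ \sin\theta(r)\cos\psi,\ \cos\theta(r)\big),
\]
where $\theta(0)=\pi$, $\theta(+\infty)=0$ and
\begin{equation}\label{ode}
\theta''+\frac{\theta'}{r}-\frac{\sin\theta\cos\theta}{r^2}+\frac{2\sin^2\theta}{r}-h\sin\theta=0 .
\end{equation}
Everything we need to know about $m_*$ is contained in the following result of Li and Melcher.

\begin{prop}[{\cite[Theorem 1 and Proposition 1]{LM}}]\label{prop:LM}
There exists $h_0>1$ such that for $h\geq h_0$, the boundary value problem for~\eqref{ode} has a unique solution. The map $m_*$ belongs to $H^s_*$ for all $s\geq1$, and
\begin{equation}\label{EL}
\delta E(m_*)=\Lambda_*m_*,\qquad \Lambda_*=|\nabla m_*|^2+2m_*\cdot\nabla\times m_*+h(1-m_*\cdot e_3).
\end{equation}
Moreover, there exists $\lambda>0$ such that
\begin{equation}\label{gap}
\int_{\R^2}\Big(|\nabla\phi|^2+2\phi\cdot\nabla\times\phi+(h-\Lambda_*)|\phi|^2\Big)dx\geq\lambda\norm{\phi}{H^1}^2
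\end{equation}
for all $\phi\in H^1(\R^2,\R^3)$ which satisfy $\phi\cdot m_*=0$ a.e.\ and are $L^2$-orthogonal to $\partial_1m_*$ and $\partial_2m_*$.
\end{prop}

From now on $h\geq h_0$ is fixed. In particular $m_*$, $\Lambda_*$ and all their derivatives are bounded. The translates of the skyrmion are denoted by $m_*^y=m_*(\cdot-y)$, $y\in\R^2$.

\subsection{The Landau-Lifshitz-Gilbert flow}

Given a damping constant $\alpha>0$, the magnetization evolves according to
\begin{equation}\label{llg}\tag{LLG}
\partial_tm=-m\times\delta E(m)+\alpha\,m\times\big(m\times\delta E(m)\big).
\end{equation}
By a \emph{solution} on a time interval $I$, we mean a map $m:I\to H^2_*$ which satisfies~\eqref{llg} and $m-m_*\in\cC^0(I,H^2)\cap\cC^1(I,L^2)$.

\begin{prop}\label{prop:lwp}
For any $m_0\in H^2_*$, there is a unique maximal solution $m$, defined on an interval $[0,T_{\max})$, with $m(0)=m_0$. If $T_{\max}<+\infty$, then $\norm{m(t)-m_*}{H^2}\to+\infty$ as $t\to T_{\max}$.
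\end{prop}

A result of this kind appears in~\cite[Theorem 1.2]{BC}. To keep the paper self-contained, we give a direct proof in Appendix~\ref{app}. By uniqueness, our solution is the one considered in~\cite{BC}.

\subsection{Main result: asymptotic stability under an \texorpdfstring{$H^1$}{H1} smallness condition}

\begin{thm}\label{thm:main}
Let $h\geq h_0$ and $\alpha>0$. There exist $C_*,\tau_*,\delta_*>0$ with the following property. If $m_0\in H^2_*$ and $\norm{m_0-m_*}{H^1}\leq\delta_*$, then the solution $m$ with datum $m_0$ is global, and there exists $x_\infty\in\R^2$ such that for all $t\geq0$,
\begin{equation}\label{main}
\norm{m(t)-m_*^{x_\infty}}{H^k}\leq C_*e^{-\tau_*t}\norm{m_0-m_*}{H^k},\qquad k=1,2.
\end{equation}
\end{thm}

Asymptotic stability of $m_*$ was first proved by Berthoumieu and C\^ote~\cite{BC}. They measure the size of the perturbation by $N_f(\eta)=f(\norm{\eta}{H^1},\norm{\eta}{H^2})$, where $f:\R_+\times\R_+\to\R_+$ is continuous and satisfies, for some $B_*>0$,
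\begin{enumerate}[label=\roman*)]
\item $f(a,b)\leq B_*f(a',b')$ whenever $a\leq a'$ and $b\leq b'$;
\item $f(sa,sb)\leq sB_*f(a,b)$ for all $a,b\geq0$ and $s>0$;
\item $\norm{\eta}{L^\infty}\leq B_*N_f(\eta)$ for all $\eta\in H^2(\R^2)$.
\end{enumerate}
Any such quantity dominates the $H^1$ norm, so their theorem follows from Theorem~\ref{thm:main}.

\begin{cor}[{\cite[Theorem 1.4]{BC}}]\label{cor}
Let $h\geq h_0$, $\alpha>0$, and let $f$ be as above. There exist $C_*,\tau_*,\delta_*>0$ with the following property. If $m_0\in H^2_*$ and $N_f(m_0-m_*)\leq\delta_*$, then the solution is global, and there exist $x\in\cC^1(\R_+,\R^2)$ and $x_\infty\in\R^2$ such that $\eta(t)=m(t)-m_*(\cdot-x(t))$ satisfies, for all $t\geq0$,
\begin{align*}
\norm{\eta(t)}{H^1}+|\dot x(t)|+|x(t)-x_\infty|&\leq C_*e^{-\tau_*t}\norm{m_0-m_*}{H^1},\\
\norm{\eta(t)}{H^2}&\leq C_*e^{-\tau_*t}\norm{m_0-m_*}{H^2}.
\end{align*}
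\end{cor}

Theorem~\ref{thm:main} corresponds to the choice $f(a,b)=a$, which violates~iii) and is left open in~\cite{BC}.

The proof in~\cite{BC} follows the scheme developed for domain walls by C\^ote and Ignat~\cite{CI}. The perturbation is expanded in a moving frame and the translation is modulated. The $H^2$ norm is then controlled by a higher order dissipation estimate, which is proved for $H^3$ data and extended by density. Our proof starts from the same linear information, namely Proposition~\ref{prop:LM}, but follows only two translation invariant quantities:
\[
\cE(m)=E(m)-E(m_*)\qquad\text{and}\qquad D(m)=\norm{m\times\delta E(m)}{L^2}.
\]
Near the skyrmion, $0\leq\cE\lesssim D^2$. Since $\frac{d}{dt}\cE=-\alpha D^2$, the function $e^{\tau_*t}D$ is square integrable in time. Now $D$ is, up to a constant factor, the speed $\norm{\partial_tm}{L^2}$, and this has two consequences. First, the trajectory has finite length in $L^2$, so it converges and there is nothing to modulate. Second, comparing the solution with its own time translates upgrades the integral bound on $D$ to a pointwise one, which is the $H^2$ estimate. The $L^\infty$ norm of the perturbation only enters through the constraint $|m|=1$.

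The tools are classical. Deducing convergence from a gradient inequality is the method of {\L}ojasiewicz and Simon~\cite{Sim}; see~\cite{FM} for the optimal exponent near a nondegenerate manifold of critical points. The use of Ladyzhenskaya's inequality in Lemmas~\ref{lem:elliptic} and~\ref{lem:diff} goes back to Struwe's work on the harmonic map flow~\cite{Str}. It was carried over to Landau-Lifshitz flows in~\cite{GH,Har}, and to chiral magnets in~\cite{DM}. The exact formula for $\cE$ in~\eqref{exact} is used in~\cite{LM,BC,Li}. The lower bound on $\cE$ in Proposition~\ref{prop:loj} is essentially~\cite[Theorem 2]{LM}, which we reprove in a few lines. Finally, the recent preprint~\cite{Li} establishes~\eqref{gap} in an explicit range of parameters; we do not rely on it.

Section~\ref{sec:energy} contains the static estimates and Section~\ref{sec:dyn} the dynamical ones. They are combined in Section~\ref{sec:proof}.

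\begin{notations}
The bracket $\ps{\cdot}{\cdot}$ is the scalar product of $L^2(\R^2)$, and $\nabla a:\nabla b=\sum_j\partial_ja\cdot\partial_jb$. We abbreviate $\alpha v+m\times v$ to $(\alpha+m\times)v$. The constants $c,C>0$, and those implicit in $\lesssim$, depend only on $h$ and $\alpha$. We repeatedly use Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\norm{w}{L^4}^2\lesssim\norm{w}{L^2}\norm{\nabla w}{L^2},\qquad w\in H^1(\R^2).
\end{equation}
\end{notations}

\section{Energy estimates}\label{sec:energy}

\subsection{Exact expansions around the skyrmion}

Let
\[
A=-\Delta+V,\qquad Vw=2\nabla\times w+(h-\Lambda_*)w .
\]
The operator $A$ is symmetric, and its quadratic form is the left-hand side of~\eqref{gap}. As $V$ is of first order with bounded coefficients, we have for $w\in H^2$
\begin{equation}\label{garding}
\tfrac12\norm{w}{H^1}^2-C\norm{w}{L^2}^2\leq\ps{Aw}{w}\leq C\norm{w}{H^1}^2 .
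\end{equation}

Let $m=m_*+\eta\in H^2_*$. The constraint $|m|=|m_*|=1$ gives
\begin{equation}\label{constraint}
m\cdot\eta=-m_*\cdot\eta=\tfrac12|\eta|^2 .
\end{equation}
Since $\delta E$ is affine, \eqref{EL} yields $\delta E(m)=\Lambda_*m_*+(A+\Lambda_*)\eta=\Lambda_*m+A\eta$. Since $E$ is quadratic, it also yields $\cE(m)=\ps{\Lambda_*m_*}{\eta}+\frac12\ps{(A+\Lambda_*)\eta}{\eta}$. In view of~\eqref{constraint}, we obtain two identities without remainder:
\begin{equation}\label{exact}
\cE(m)=\tfrac12\ps{A\eta}{\eta},\qquad m\times\delta E(m)=m\times A\eta .
\end{equation}
We also need the normal component of $A\eta$. For any $\eta\in H^2$ and $m=m_*+\eta$, not necessarily of unit length, we expand $\frac12\Delta|m|^2=m\cdot\Delta m+|\nabla m|^2$ and use $m_*\cdot\Delta m_*+|\nabla m_*|^2=0$. This gives
\begin{equation}\label{normal}
\begin{gathered}
m\cdot A\eta=q(\eta)-\tfrac12\Delta|m|^2,\\
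\text{where}\quad q(\eta)=|\nabla\eta|^2+2\nabla m_*:\nabla\eta+\eta\cdot\Delta m_*+m\cdot V\eta .
\end{gathered}
\end{equation}
Thus, when $|m|=1$, the normal component $m\cdot A\eta=q(\eta)$ contains no second derivative of $\eta$.

\subsection{Control of the Sobolev norms}

\begin{lem}\label{lem:elliptic}
Let $m\in H^2_*$, $y\in\R^2$ and $\eta=m-m_*^y$. Then
\begin{equation}\label{H1}
\cE(m)\lesssim\norm{\eta}{H^1}^2,\qquad D(m)\lesssim\norm{\eta}{H^2},\qquad \norm{\eta}{H^1}^2\leq4\cE(m)+C\norm{\eta}{L^2}^2 .
\end{equation}
Moreover, there exists $\eps_0>0$, depending only on $h$, such that if $\norm{\eta}{H^1}\leq\eps_0$, then
\begin{equation}\label{H2}
\norm{\eta}{H^2}\lesssim D(m)+\norm{\eta}{H^1}.
\end{equation}
\end{lem}

\begin{proof}
As $\cE$ and $D$ are translation invariant, we may take $y=0$. Then~\eqref{H1} follows from~\eqref{garding} and~\eqref{exact}. Next, $|A\eta|\leq|m\times A\eta|+|q(\eta)|$ and $|q(\eta)|\lesssim|\eta|+|\nabla\eta|+|\nabla\eta|^2$. Applying~\eqref{lady} to $\nabla\eta$, we get
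\[
\norm{\eta}{H^2}\lesssim\norm{A\eta}{L^2}+\norm{\eta}{H^1}\lesssim D(m)+\norm{\eta}{H^1}+\norm{\eta}{H^1}\norm{\eta}{H^2}.
\]
The last term is absorbed if $\eps_0$ is small.
\end{proof}

\subsection{A gradient inequality}

For $v\in m_*+L^2$, let $d(v)=\inf_{y\in\R^2}\norm{v-m_*^y}{L^2}$ be the distance to the translates of the skyrmion.

\begin{lem}\label{lem:nearest}
If $\norm{v-m_*}{L^2}<\norm{m_*-e_3}{L^2}$, then the infimum $d(v)$ is attained at some $y\in\R^2$, and $\ps{v-m_*^y}{\partial_jm_*^y}=0$ for $j=1,2$.
\end{lem}

\begin{proof}
The function $y\mapsto\norm{v-m_*^y}{L^2}^2$ is $\cC^1$. As $|y|\to+\infty$, we have $m_*^y-e_3\rightharpoonup0$ in $L^2$, so this function tends to $\norm{v-e_3}{L^2}^2+\norm{m_*-e_3}{L^2}^2$, which exceeds its value at $y=0$. It therefore has a minimum point, where its gradient vanishes.
\end{proof}

\begin{prop}\label{prop:loj}
There exists $0<\eps_1<\norm{m_*-e_3}{L^2}$ such that any $m\in H^2_*$ with $\norm{m-m_*}{L^2}\leq\eps_1$ and $\cE(m)\leq\eps_1^2$ satisfies
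\[
c\,d(m)^2\leq\cE(m)\leq C\,D(m)^2 .
\]
\end{prop}

\begin{proof}
Take $y$ from Lemma~\ref{lem:nearest} and let $\eta=m-m_*^y$. Then $\norm{\eta}{L^2}=d(m)\leq\eps_1$, so $\norm{\eta}{H^1}\lesssim\eps_1$ by~\eqref{H1}. We may thus assume that $\norm{\eta}{H^1}\leq\min(\eps_0,1)$ and, after translating $m$, that $y=0$.

Write $\eta=\phi+\mu m_*$ with $\mu=m_*\cdot\eta$. Then $\phi\cdot m_*=0$ and $\ps{\phi}{\partial_jm_*}=\ps{\eta}{\partial_jm_*}=0$, so~\eqref{gap} applies to $\phi$. By~\eqref{constraint} and~\eqref{lady}, $\norm{\mu}{L^2}\lesssim\norm{\eta}{H^1}^2$. The identity $\Delta(m_*\cdot\phi)=0$ reads $m_*\cdot\Delta\phi=-2\nabla m_*:\nabla\phi-\Delta m_*\cdot\phi$, whence $\norm{m_*\cdot A\phi}{L^2}\lesssim\norm{\phi}{H^1}\lesssim\norm{\eta}{H^1}$. Using~\eqref{exact}, \eqref{gap} and~\eqref{garding}, we find for $\eps_1$ small
\begin{align}
2\cE(m)&=\ps{A\phi}{\phi}+\ps{A(\mu m_*)}{\mu m_*}+2\ps{m_*\cdot A\phi}{\mu}\notag\\
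&\geq\lambda\norm{\phi}{H^1}^2+\tfrac12\norm{\mu m_*}{H^1}^2-C\norm{\eta}{H^1}^3\geq c\norm{\eta}{H^1}^2 .\label{lower}
\end{align}
This proves the first inequality.

For the second, we split $A\eta\cdot\eta$ into its tangential and normal parts with respect to $m$. By~\eqref{constraint}, \eqref{lady} and~\eqref{H2},
\begin{align*}
2\cE(m)&=\ps{m\times A\eta}{m\times\eta}+\tfrac12\ps{m\cdot A\eta}{|\eta|^2}\\
&\lesssim D(m)\norm{\eta}{L^2}+\norm{\eta}{H^2}\norm{\eta}{H^1}^2\lesssim D(m)\norm{\eta}{H^1}+\norm{\eta}{H^1}^3 .
\end{align*}
Together with~\eqref{lower}, this gives $\norm{\eta}{H^1}\lesssim D(m)$ for $\eps_1$ small. Hence $\cE(m)\lesssim D(m)^2$ by~\eqref{H1}.
\end{proof}

\section{Control of the flow}\label{sec:dyn}

\subsection{Dissipation and speed}

Let $m=m_*+\eta$ be a solution. We write $\cE(t)$ and $D(t)$ for $\cE(m(t))$ and $D(m(t))$. By~\eqref{exact}, equation~\eqref{llg} reads
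\begin{equation}\label{llgA}
\partial_t\eta=-m\times A\eta+\alpha\,m\times(m\times A\eta).
\end{equation}
Since $A$ is symmetric and $\eta\in\cC^0(I,H^2)\cap\cC^1(I,L^2)$, the function $\cE$ is $\cC^1$, with $\dot\cE=\ps{A\eta}{\partial_t\eta}$. The two terms on the right of~\eqref{llgA} are pointwise orthogonal. Therefore
\begin{equation}\label{diss}
\dot\cE=-\alpha D^2,\qquad\norm{\partial_tm}{L^2}^2=(1+\alpha^2)D^2 .
\end{equation}

\subsection{Difference of two solutions}

When $|m|=1$, we have $m\times(m\times A\eta)=q(\eta)m-A\eta$ by~\eqref{normal}. Then~\eqref{llgA} is equivalent to
\begin{equation}\label{parabolic}
\partial_t\eta=(\alpha+m\times)\Delta\eta+F(\eta),\qquad F(\eta)=\alpha q(\eta)m-(\alpha+m\times)V\eta .
\end{equation}
Only the structure of $F$ will matter. It is a polynomial in $(\eta,\nabla\eta)$ without constant term, \emph{of degree at most two in $\nabla\eta$}, and its coefficients are bounded together with their derivatives.

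\begin{lem}\label{lem:diff}
If $m=m_*+\eta$ and $\tilde m=m_*+\tilde\eta$ are two solutions, then $w=\tilde m-m$ satisfies
\[
\frac{d}{dt}\norm{w}{L^2}^2\leq C\big(1+\norm{\nabla\eta}{L^4}^4+\norm{\nabla\tilde\eta}{L^4}^4\big)\norm{w}{L^2}^2 .
\]
\end{lem}

\begin{proof}
By~\eqref{parabolic},
\[
\partial_tw=\alpha\Delta w+m\times\Delta w+w\times\Delta\tilde\eta+F(\tilde\eta)-F(\eta).
\]
We take the scalar product with $w$. The third term drops out, and $\ps{m\times\Delta w}{w}=-\sum_j\ps{\partial_jm\times\partial_jw}{w}$. Let $g=1+|\nabla\eta|+|\nabla\tilde\eta|$. Then $|\nabla m|\lesssim g$ and, since $|\eta|,|\tilde\eta|\leq2$, we have $|F(\tilde\eta)-F(\eta)|\lesssim g|\nabla w|+g^2|w|$. Hence
\[
\frac12\frac{d}{dt}\norm{w}{L^2}^2+\alpha\norm{\nabla w}{L^2}^2\leq C\norm{gw}{L^2}\norm{\nabla w}{L^2}+C\norm{gw}{L^2}^2\leq\frac\alpha2\norm{\nabla w}{L^2}^2+C\norm{gw}{L^2}^2 .
\]
By H\"older's inequality and~\eqref{lady},
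\[
\norm{gw}{L^2}^2\lesssim\norm{w}{L^2}^2+\big(\norm{\nabla\eta}{L^4}^2+\norm{\nabla\tilde\eta}{L^4}^2\big)\norm{w}{L^2}\norm{\nabla w}{L^2},
\]
and Young's inequality concludes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=m_*+\eta$ be the maximal solution and $\delta=\norm{m_0-m_*}{H^1}\leq\delta_*\leq1$. We reduce $\delta_*$ finitely many times below. By~\eqref{diss} and~\eqref{H1}, $\cE(t)\leq\cE(0)\leq C\delta^2$. So we may assume that $\delta<\eps_1$ and that $\cE(t)\leq\eps_1^2$ for all $t<T_{\max}$.

\medskip
\noindent\emph{Step 1: the trajectory has finite length.}
Let
\[
T_*=\sup\big\{T<T_{\max}\ \big|\ \norm{\eta(t)}{L^2}\leq\eps_1\text{ for all }t\in[0,T]\big\}>0 .
\]
On $[0,T_*)$, Proposition~\ref{prop:loj} gives $0\leq4\tau_*\cE\leq\alpha D^2$, for some $\tau_*>0$ depending only on $h$ and $\alpha$. By~\eqref{diss}, $\frac{d}{dt}(e^{2\tau_*t}\cE)\leq-\frac\alpha2e^{2\tau_*t}D^2$. Therefore
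\begin{equation}\label{key}
e^{2\tau_*t}\cE(t)+\frac\alpha2\int_0^te^{2\tau_*s}D(s)^2ds\leq\cE(0)\lesssim\delta^2,\qquad t<T_*.
\end{equation}
Using~\eqref{diss} and the Cauchy-Schwarz inequality, we deduce
\begin{equation}\label{length}
\norm{m(t')-m(t)}{L^2}\lesssim\int_t^{t'}D(s)\,ds\lesssim\delta e^{-\tau_*t},\qquad0\leq t\leq t'<T_*.
\end{equation}
Taking $t=0$ shows that $\norm{\eta}{L^2}\leq C\delta\leq\eps_1/2$ on $[0,T_*)$ if $\delta_*$ is small. By continuity, $T_*=T_{\max}$. Moreover, \eqref{H1} now gives $\norm{\eta}{H^1}\leq C\delta\leq\eps_0$. By~\eqref{H2} and~\eqref{lady}, we then have on $[0,T_{\max})$
\begin{equation}\label{L4}
\norm{\eta}{H^2}\lesssim D+\delta,\qquad\norm{\nabla\eta}{L^4}^4\lesssim\norm{\eta}{H^1}^2\norm{\eta}{H^2}^2\lesssim1+D^2 .
\end{equation}

\medskip
\noindent\emph{Step 2: decay of the speed and global existence.}
Fix $t<T_{\max}$. For $\sigma>0$ small, let $w_\sigma(s)=\sigma^{-1}\big(m(s+\sigma)-m(s)\big)$. Lemma~\ref{lem:diff} applied to the time translate $\tilde m(s)=m(s+\sigma)$, together with~\eqref{L4}, gives on $[0,t]$
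\[
\frac{d}{ds}\Big(e^{2\tau_*s}\norm{w_\sigma}{L^2}^2\Big)\leq C\big(1+D(s)^2+D(s+\sigma)^2\big)e^{2\tau_*s}\norm{w_\sigma}{L^2}^2 .
\]
We integrate over $[0,t]$ and let $\sigma\to0$. The function $D$ is continuous, and $w_\sigma\to\partial_tm$ in $\cC^0([0,t],L^2)$. By~\eqref{diss} and~\eqref{key}, the function $Y(t)=e^{2\tau_*t}D(t)^2$ thus satisfies
\[
Y(t)\leq Y(0)+C\int_0^t(1+D^2)Y\,ds\leq D(0)^2+C\delta^2+C\int_0^tD^2\,Y\,ds .
\]
As $\int_0^tD^2ds\lesssim1$ by~\eqref{key}, Gronwall's lemma yields $Y(t)\lesssim D(0)^2+\delta^2$. With~\eqref{H1}, this gives
\begin{equation}\label{speed}
D(t)\lesssim e^{-\tau_*t}\norm{m_0-m_*}{H^2},\qquad t<T_{\max}.
\end{equation}
By~\eqref{L4}, $\eta$ is bounded in $H^2$, so $T_{\max}=+\infty$ by Proposition~\ref{prop:lwp}.

\medskip
\noindent\emph{Step 3: the limit.}
By~\eqref{length}, there exists $m_\infty\in m_*+L^2$ such that $\norm{m(t)-m_\infty}{L^2}\lesssim\delta e^{-\tau_*t}$, and $\norm{m_\infty-m_*}{L^2}\leq\eps_1$. Proposition~\ref{prop:loj} and~\eqref{key} show that $d(m(t))\to0$, so $d(m_\infty)=0$. By Lemma~\ref{lem:nearest}, $m_\infty=m_*^{x_\infty}$ for some $x_\infty\in\R^2$. We now apply Lemma~\ref{lem:elliptic} with $y=x_\infty$. First,
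\[
\norm{m(t)-m_\infty}{H^1}^2\leq4\cE(t)+C\norm{m(t)-m_\infty}{L^2}^2\lesssim\delta^2e^{-2\tau_*t},
\]
which is~\eqref{main} for $k=1$. For $\delta_*$ small, \eqref{H2} then applies to $m(t)-m_\infty$, and~\eqref{speed} gives~\eqref{main} for $k=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Applying iii) and i) to a non-zero function of $H^2$ norm at most $1$ shows that $f(1,1)>0$. Let $\eta\in H^2$ with $a=\norm{\eta}{H^1}>0$. By ii) and i),
\[
af(1,1)\leq B_*f(a,a)\leq B_*^2N_f(\eta).
\]
So Theorem~\ref{thm:main} applies as soon as $N_f(m_0-m_*)$ is small enough, and the conclusion holds with the constant function $x(t)=x_\infty$.
\end{proof}

\appendix

\section{Proof of the local well-posedness result}\label{app}

We prove Proposition~\ref{prop:lwp}. Uniqueness follows from Lemma~\ref{lem:diff} and Gronwall's lemma. Let $\eta_0=m_0-m_*$ and $R>\norm{\eta_0}{H^2}$. It suffices to construct a solution on an interval $[0,T]$, where $T\in(0,1]$ depends only on $R$, $h$ and $\alpha$, since the blow-up criterion then follows by continuation. We solve~\eqref{parabolic} in $X_T=L^2(0,T;H^3)\cap H^1(0,T;H^1)\subset\cC^0([0,T],H^2)$, with the norm
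\[
\norm{w}{X_T}=\norm{w}{L^\infty_TH^2}+\norm{w}{L^2_TH^3}+\norm{\partial_tw}{L^2_TH^1}.
\]
The embeddings $H^{3/2}\subset L^\infty\cap W^{1,4}$ and $H^1\subset L^4$ give the product rule
\begin{equation}\label{product}
\norm{ab}{H^1}\lesssim\norm{a}{H^{3/2}}\norm{b}{H^1}.
\end{equation}

\medskip
\noindent\emph{The linear problem.}
We use the theorem of J.-L.~Lions~\cite[Chapter 3]{LiMa}. Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Hilbert triple with duality bracket $[\cdot,\cdot]$. Let $B:\mathcal V\to\mathcal V'$ be linear and bounded, with $-[Bw,w]\geq c_1\norm{w}{\mathcal V}^2-c_2\norm{w}{\mathcal H}^2$ and $c_1>0$. Then for $T\leq1$, $w_0\in\mathcal H$ and $g\in L^2(0,T;\mathcal V')$, the problem $\partial_tw=Bw+g$, $w(0)=w_0$ has a unique solution in $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')\subset\cC^0([0,T],\mathcal H)$. Its norms in these three spaces are controlled by those of $w_0$ and $g$, with a constant depending only on the triple, $c_1$, $c_2$ and the norm of $B$.

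We take the triple $H^3\subset H^2\subset H^1$, with $[g,w]=\ps{g}{w}-\ps{\nabla g}{\nabla\Delta w}$, and the operator $B=(\alpha+m_0\times)\Delta$, which is bounded by~\eqref{product}. Using~\eqref{lady} and Young's inequality,
\begin{align*}
-[Bw,w]&=\alpha\norm{\nabla\Delta w}{L^2}^2+\sum_j\ps{\partial_jm_0\times\Delta w}{\partial_j\Delta w}-\ps{Bw}{w}\\
&\geq\alpha\norm{\nabla\Delta w}{L^2}^2-C_R\norm{w}{H^2}^{1/2}\norm{w}{H^3}^{3/2}\geq c\norm{w}{H^3}^2-C_R'\norm{w}{H^2}^2 .
\end{align*}
Hence, for $g\in L^2_TH^1$, the solution $S(g)$ with datum $\eta_0$ satisfies, for some $K=K(R)$,
\[
\norm{S(g)}{X_T}\leq K\big(R+\norm{g}{L^2_TH^1}\big),\qquad\norm{S(\tilde g)-S(g)}{X_T}\leq K\norm{\tilde g-g}{L^2_TH^1}.
\]

\medskip
\noindent\emph{The fixed point.}
Equation~\eqref{parabolic} with datum $\eta_0$ reads $\eta=S(G(\eta))$, where $G(\eta)=(\eta-\eta_0)\times\Delta\eta+F(\eta)$. Consider the closed set
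\[
\mathcal B=\big\{\eta\in X_T\ \big|\ \eta(0)=\eta_0,\ \norm{\eta}{X_T}\leq2KR\big\},
\]
which contains $S(0)$. Let $\eta,\tilde\eta\in\mathcal B$ and $w=\tilde\eta-\eta$. Each monomial of $F$ has at most two differentiated factors, so~\eqref{product} gives, at almost every time,
\begin{align*}
\norm{G(\eta)}{H^1}&\leq C_R\Big(\norm{\eta-\eta_0}{H^{3/2}}\norm{\eta}{H^3}+1+\norm{\eta}{H^{5/2}}\Big),\\
\norm{G(\tilde\eta)-G(\eta)}{H^1}&\leq C_R\Big(\norm{w}{H^{3/2}}\norm{\tilde\eta}{H^3}+\norm{\eta-\eta_0}{H^{3/2}}\norm{w}{H^3}\\
&\qquad\qquad+\big(1+\norm{\eta}{H^{5/2}}+\norm{\tilde\eta}{H^{5/2}}\big)\norm{w}{H^2}\Big).
\end{align*}
Any $z\in X_T$ satisfies $\norm{z-z(0)}{L^\infty_TH^1}+\norm{z}{L^2_TH^2}\leq T^{1/2}\norm{z}{X_T}$. By interpolation,
\[
\norm{z-z(0)}{L^\infty_TH^{3/2}}+\norm{z}{L^2_TH^{5/2}}\lesssim T^{1/4}\norm{z}{X_T}.
\]
Since $w(0)=0$, we obtain
\[
\norm{G(\eta)}{L^2_TH^1}\leq C_RT^{1/4},\qquad\norm{G(\tilde\eta)-G(\eta)}{L^2_TH^1}\leq C_RT^{1/4}\norm{w}{X_T}.
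\]
So $S\circ G$ is a contraction of $\mathcal B$ for $T=T(R)$ small. Its fixed point $\eta$ lies in $\cC^0([0,T],H^2)$ and solves~\eqref{parabolic}. Hence it also lies in $\cC^1([0,T],L^2)$.

\medskip
\noindent\emph{The constraint.}
Let $m=m_*+\eta$ and $\rho=|m|^2-1=2m_*\cdot\eta+|\eta|^2$, which belongs to $\cC^0([0,T],H^2)\cap\cC^1([0,T],L^2)$. Equation~\eqref{parabolic} can be written $\partial_tm=-(\alpha+m\times)A\eta+\alpha q(\eta)m$. Taking the scalar product with $2m$ and using~\eqref{normal}, we find
\[
\partial_t\rho=\alpha\Delta\rho+2\alpha q(\eta)\rho,\qquad\rho(0)=0 .
\]
As $q(\eta)$ is bounded in $L^2$, \eqref{lady} gives
\[
\frac12\frac{d}{dt}\norm{\rho}{L^2}^2+\alpha\norm{\nabla\rho}{L^2}^2\leq C_R\norm{\rho}{L^2}\norm{\nabla\rho}{L^2}.
\]
By Young's inequality and Gronwall's lemma, $\rho=0$. Thus $|m|=1$, and $m$ is a solution of~\eqref{llg}.\qed

\end{document}
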